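\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{informal}{Informal Version of Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}
\newcommand{\X}{\mathcal X}
\newcommand{\Lev}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\ex}{\mathbb E}
\newcommand{\prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sg}{\varsigma}
\newcommand{\gap}{\operatorname{Gap}}
\newcommand{\SW}{\textsc{ScanWeight}}
\newcommand{\SL}{\textsc{ScanLight}}

\begin{document}

\title[Learning Traffic Equilibria to High Accuracy]{Learning Traffic Equilibria to High Accuracy:\\ A Cube-Root Law for the Number of Epochs}
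\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A control interface that does not know the cost functions of a nonatomic routing game has to learn an equilibrium by routing traffic and observing the edge costs that result. We determine how many epochs this takes at high accuracy. On networks with $E$ edges the answer is $E^{1/3}$, up to logarithmic factors. Specifically:
(\emph{i})~a deterministic algorithm reaches relative accuracy $\eps$ in $O(E^{1/3}\log^7(E/\eps))$ epochs, on every network and for all bounded nondecreasing static costs;
(\emph{ii})~every randomized algorithm needs $\Omega(E^{1/3}/\log E)$ epochs to reach inverse polynomial accuracy, even with one origin-destination pair, and even if all paths have at most nine edges;
(\emph{iii})~with few pairs or short paths, the optimal number of epochs is attained by solving linear programs of polynomial size;
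and (\emph{iv})~both algorithms converge at rate $\widetilde O(1/\sqrt T)$ under random costs, without knowing the noise level.
\end{abstract}
\maketitle

\section{Introduction}

A navigation service learns about congestion by causing it. To find out how slow a road becomes under a given load, it has to send that much traffic down the road and wait for the travel times to come in. Its aim is a Wardrop equilibrium, an assignment under which no driver would prefer another route, and it works toward that aim in epochs:
\begin{enumerate}[label=\arabic*.]
\item It routes the whole demand according to a flow of its choice.
\item It records the cost of every edge and chooses the next flow.
\end{enumerate}
An epoch may be an entire rush hour, so epochs are much scarcer than computing time. One would like a method whose number of epochs grows only polylogarithmically with the required precision and as slowly as possible with the size of the network. The method should also tolerate random costs and need no information about the cost functions.

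\subsection*{Related work}
Blum, Even-Dar and Ligett \cite{BEL} showed that no-regret learning approaches equilibrium, and Krichene et al.\ \cite{KKDB} treated noisy costs. Our starting point is the work of Vu, Antonakopoulos and Mertikopoulos \cite{VAM}. Their algorithms \textsc{AdaWeight} and \textsc{AdaLight} converge at rate $O(1/T^2)$ for static Lipschitz costs and $O(1/\sqrt T)$ for random ones, with no tuning; see \cite{UnderGrad} for an extension to general convex problems. They regard $1/T^2$ as optimal on the strength of lower bounds for black-box smooth minimization.

Those lower bounds do not apply to routing, for two reasons. First, edge loads lie in an $\ell_1$ ball, where faster rates have recently been found \cite{BGMM,MG,Log}. In particular, Loginov et al.\ \cite{Log} obtain the rate $\widetilde O(1/T^3)$ for smooth objectives, using function values as well as gradients. Second, the potential of a routing game is \emph{separable}, and each epoch gives information on all of its terms at once.

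For high accuracy, cutting-plane methods need $\widetilde O(E)$ queries on a network with $E$ edges \cite{Vai,NOR}. The method of Dong et al.\ \cite{DJLPY} for decomposable objectives makes $\widetilde O(E)$ successive queries to single terms. In atomic games on acyclic networks, Fearnley et al.\ \cite{FGGS} find an equilibrium with $E$ queries per player. We know of no published method that reaches high accuracy on general networks in a sublinear number of epochs, and of no lower bound of the form $E^{\Omega(1)}$ for nonatomic routing when all edge costs are observed.

\subsection*{Our contributions}
We answer the following question.
\begin{center}\itshape
How many epochs does it take to learn an equilibrium to high accuracy?
\end{center}

\begin{informal}
Every algorithm needs $\Omega(E^{1/3}/\log E)$ epochs, even for static Lipschitz costs, and even with a single origin-destination pair or with paths of bounded length.
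\end{informal}

\begin{informal}
The algorithm \SW{} reaches relative accuracy $\eps$ in $O(E^{1/3}\log^7(E/\eps))$ epochs on every static network. Noise of size $\sigma$ adds an error of order $\sigma E^{1/6}/\sqrt T$, up to logarithmic factors.
\end{informal}

Thus the worst-case error decays no faster than $1/T^3$ until about $E^{1/3}$ epochs have passed, and faster than any power of $T$ from then on. The upper bound does not even require continuous costs. However, \SW{} solves auxiliary problems for which we have no polynomial-time method. Our second algorithm removes this drawback on both families of networks that appear in the lower bound.

\begin{informal}
With $N$ origin-destination pairs and paths of at most $K$ edges, the algorithm \SL{} needs only linear programs of polynomial size and $\widetilde O(\Gamma)$ epochs, where
\[
\Gamma=\min\{N^{2/3}E^{1/3}+N,\ (KE)^{1/3}+K\}.
\]
\end{informal}

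\begin{table}[h]
\small\centering
\begin{tabular}{lllll}
\toprule
Method & Costs & Static epochs & Noise term & Polynomial work\\
\midrule
\textsc{AdaLight} \cite{VAM} & Lipschitz & $\eps^{-1/2}$ & $\sigma/\sqrt T$ & yes\\
Steiner level method \cite{Log} & Lipschitz & $\eps^{-1/3}$ & -- & yes\\
Cutting planes \cite{Vai,NOR} & monotone & $E$ & -- & yes\\
\SW & monotone & $E^{1/3}$ & $\sigma E^{1/6}/\sqrt T$ & not known\\
\SL & monotone & $\Gamma$ & $\sigma\sqrt{\Gamma/T}$ & yes\\
\midrule
Lower bound, $\eps\le E^{-2/3}$ & Lipschitz & $E^{1/3}$ & & \\
\bottomrule
\end{tabular}
\medskip
\caption{Comparison with earlier work. Logarithmic factors and the scale of the problem are suppressed, as are the factors depending on the network and the Lipschitz constant in the first two rows.}
\end{table}

Several ideas come from earlier work. The outer loop is a form of iterative refinement \cite{AKPS,JLLS}, and dyadic approximation of separable objectives is classical \cite{HS}. The inner loop is a level method \cite{LNN} that discards points which move too far, as in \cite{Log}. A similar trade-off between ordinary and exceptional steps gives the cube root in \cite{CKMST}. The lower bound uses pointer chasing \cite{PS,NW} through permutations \cite{AN}, and Appendix~\ref{app:short} encodes linear constraints by flows in the spirit of \cite{Itai}. The main new ingredient is the potential argument of Proposition~\ref{prop:track}. All proofs are self-contained.

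Three questions remain open: whether $\widetilde O(E^{1/3})$ epochs suffice in polynomial time on all networks, whether the factor $E^{1/6}$ in the noise term can be removed, and what the right power of $\log(1/\eps)$ is. Our results concern the number of epochs, and we make no claim about practical constants.

\subsection*{Paper outline}
Section~\ref{sec:setup} gives the model and Section~\ref{sec:lower} the lower bound. Sections~\ref{sec:sw} and~\ref{sec:sl} present \SW{} and \SL. Two auxiliary constructions are in the appendices.

\section{Problem setup}\label{sec:setup}

\subsection{The game}
We follow \cite{VAM}. A directed multigraph has $E\ge2$ edges and $N$ origin-destination (O/D) pairs. Pair $i$ has a demand $M^i>0$, to be routed along the paths of a given acyclic subgraph. Let $M=\sum_iM^i$, let $K$ be the largest number of edges on a path, and put $R=KM$. A feasible flow puts a load $x^i_e$ from pair $i$ on edge $e$, and a total load $x_e=\sum_ix^i_e$. We identify a flow with its load vector. These vectors form a known polytope $\X\subset\mathbb R^E_+$, on which $\|x\|_1\le R$.

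\subsection{Regimes of uncertainty}
The cost of edge $e$ is $c_e(x_e;\omega)$, where $\omega$ is a random state.

\begin{assumption}
Each $c_e(\cdot\,;\omega)\colon[0,M]\to[0,H]$ is nondecreasing, and $c_e$ is measurable in $\omega$. The mean costs $\bar c_e=\ex\,c_e(\cdot\,;\omega)$ satisfy $|c_e-\bar c_e|\le\sigma$ almost surely.
\end{assumption}

The environment is \emph{static} if $\sigma=0$. The costs, $H$ and $\sigma$ are all unknown.

\subsection{Notions of equilibrium}
The Beckmann--McGuire--Winsten potential \cite{BMW} and the equilibrium gap are
\[
\Phi(x)=\sum_e\int_0^{x_e}\bar c_e(t)\,dt,\qquad \gap(x)=\Phi(x)-\min_\X\Phi .
\]
The potential is convex. For continuous costs, its minimizers are exactly the mean Wardrop equilibria. We always have $\gap(x)\le HR$, and we call $x$ \emph{$\eps$-accurate} if $\gap(x)\le\eps HR$.

\subsection{Sequence of events}
In each epoch the algorithm \emph{queries} a flow $x\in\X$ and observes $c_e(x_e;\omega)$ for all $e$, with a fresh independent state $\omega$. After $T$ epochs it recommends a flow $\hat x\in\X$. As with the test flows of \cite{VAM}, queries must be feasible but need not be close to equilibrium.

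\section{A lower bound for all methods}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $T\ge2$ there are two networks with $E=O((T\log T)^3)$ edges, each with a distribution over static $1$-Lipschitz costs with $H=1$, on which every randomized algorithm has the following error after $T$ epochs, with probability at least $7/8$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The first has $N=M=1$ and $K=O(T\log T)$, and $\gap(\hat x)\ge1/(8K)>E^{-2/3}HR$.
\item The second has $K\le9$ and $O(E)$ paths, and $\gap(\hat x)=\Omega(E^{-3})\,HR$.
\end{enumerate}
\end{theorem}

In (i) the gap is $\Omega(R^2/(T\log T)^3)$. The proof also allows the algorithm to observe the values of $\Phi$, so separability does not improve the exponent of \cite{Log} in this range of $T$. Part (ii), proved in Appendix~\ref{app:short}, rules out any method whose number of epochs is polylogarithmic in both the number of paths and $1/\eps$.

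\subsection{The network}
Put $T'=T+1$, let $n$ be the least positive integer with $2^n\ge8704\,n^2T'^2$, and set
\[
w=2^n,\qquad D=2nT',\qquad u=1/(4D),\qquad \beta=2D^2 .
\]
Then $w\ge1088\beta$, $w=O(D^2)$ and $D=O(T\log T)$.

The vertices are the pairs $(d,v)$ with $0\le d\le D$ and $v\in\{0,1\}^n$. \emph{Layer} $d$ joins $(d-1,v)$ to $(d,v)$ and to $(d,v')$, where $v'$ is $v$ with bit $d\bmod n$ flipped. The four edges belonging to $\{v,v'\}$ form a \emph{switch}. We group the layers into $2T'$ \emph{blocks} of $n$ consecutive layers. Each block is a butterfly: it has exactly one \emph{route} from each of its $w$ inputs to each of its $w$ outputs. One unit of demand travels from $(0,0)$ to a destination joined to every $(D,v)$ at zero cost.

Each switch receives an independent fair bit, which makes either its two straight edges or its two crossing edges cost zero. The other two edges cost $(x-u)^+$. The zero-cost edges of the switches form $w$ disjoint paths, called \emph{threads}. Let $\theta^*$ be the thread starting at the origin. Routing along it shows that $\min\Phi=0$.

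A flow \emph{inspects} a switch if it puts a load above $u$ on one of its edges. The observations depend only on the flow and on the bits of the inspected switches, and we give these bits to the algorithm. Fix the algorithm's random choices and count $\hat x$ as query number $T'$. Let $\I_t$ be the set of switches inspected by the first $\min\{t,T'\}$ queries. Each layer carries one unit of traffic, so $\I_{T'}$ has at most $nT'/u=\beta$ switches in each block.

\begin{lemma}\label{lem:thread}
With probability at least $7/8$, some switch on $\theta^*$ lies outside $\I_{T'}$.
\end{lemma}

\begin{proof}
\emph{Fresh threads.} Fix a block and a set $\I$ containing at most $\beta$ of its switches. A route is \emph{clear} if it avoids $\I$. An input or output is \emph{good} if at least $7w/8$ of its $w$ routes are clear, and \emph{bad} otherwise. A thread is \emph{fresh} in the block, relative to $\I$, if its route is clear and both ends are good. Enlarging $\I$ cannot make a thread fresh.

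Each switch lies on $2w$ routes, so there are at most $16\beta$ bad inputs and at most $16\beta$ bad outputs. Each switch lies on two threads, so at most $34\beta$ threads are not fresh. If the bits outside $\I$ are independent and fair, a clear route belongs to a thread with probability $1/w$. Since $16\beta\le w/8$, the thread through a given good input or good output is then fresh with probability at least $3/4$.

\emph{A clock.} Put $t_1=0$. Let $F_b$ be the event that $\theta^*$ is fresh in block $b$ relative to $\I_{t_b}$, and let $t_{b+1}=t_b+\mathbf 1_{F_b}$. Note that $F_1$ always holds. Expose the bits in the following order: for $b=1,2,\dots$, expose block $b$ and then, if $F_b$ holds, the switches in $\I_{t_b+1}$. Each set exposed is determined by the bits exposed before it. Hence, given the information $\mathcal G_b$ available just before block $b$ is exposed, the bits of blocks $b,b+1,\dots$ outside $\I_{t_b}$ are independent and fair. Moreover, $\mathcal G_b$ determines $t_b$, the set $\I_{t_b+1}$, and the input at which $\theta^*$ enters block $b$.

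\emph{Comparison with the other threads.} For $b<b'$, let $A_{bb'}(\theta)$ be the event that the thread $\theta$ is fresh in block $b$ relative to $\I_{t_b}$, but fresh in none of the blocks $b+1,\dots,b'$ relative to $\I_{t_b+1}$. We claim that
\begin{equation}\label{eq:compare}
\prob\bigl(A_{bb'}(\theta^*)\bigr)\le\frac2w\,\ex\Bigl[\mathbf 1_{F_b}\cdot\#\{\theta:A_{bb'}(\theta)\}\Bigr].
\end{equation}
Condition on $\mathcal G_b$ and on all blocks after $b$. This fixes the set $O$ of good outputs of block $b$ whose continuation is fresh in none of $b+1,\dots,b'$ relative to $\I_{t_b+1}$. If $\theta^*$ enters at a bad input, the left side is zero. Otherwise it is at most $|O|/w$. In that case, for each $o\in O$, both $\theta^*$ and the thread through $o$ are fresh in block $b$ with probability at least $1/2$. This proves \eqref{eq:compare}.

For fixed $b'$ and $\theta$, the events $F_b\cap A_{bb'}(\theta)$ are disjoint. Indeed, suppose one holds and $b<\tilde b<b'$. Then $t_{\tilde b}\ge t_b+1$, so $\theta$ is not fresh in block $\tilde b$ relative to $\I_{t_{\tilde b}}$. Each of these events also implies that $\theta$ is not fresh in block $b'$ relative to $\I_{T'}$, which is true of at most $34\beta$ threads.

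If $F_{b'}$ fails, then $A_{bb'}(\theta^*)$ holds for the last $b<b'$ at which $F_b$ holds. Summing \eqref{eq:compare} over $b$ therefore shows that $F_{b'}$ fails with probability at most $68\beta/w\le1/16$. By Markov's inequality, with probability at least $7/8$ more than $T'$ of the $2T'$ events $F_b$ occur. The last of them has $t_b\ge T'$, and in that block $\theta^*$ avoids $\I_{T'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(i)}
Let $p_d$ be the load of $\hat x$ on the edge of $\theta^*$ in layer $d$, with $p_0=1$. Let $z_d$ be its load on the other edge leaving the same vertex, which has cost $(x-u)^+$. Conservation of flow gives
\begin{equation}\label{eq:leak}
p_d+z_d\ge p_{d-1}.
\end{equation}
In the event of Lemma~\ref{lem:thread}, some $p_d$ is at most $u$. Hence $\sum_d(z_d-u)^+\ge1-u-Du\ge1/2$, and Cauchy--Schwarz gives $\Phi(\hat x)\ge1/(8D)$. Finally, $R=K=D+1$ and $E=(2D+1)w$, so $544K^3\le E=O(D^3)$. \qed

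\section{\SW: High accuracy in $\widetilde O(E^{1/3})$ epochs}\label{sec:sw}

\subsection{The method and its convergence rate}
Given $\eps\in(0,1/2]$, put $\ell=2\lceil\log_2(32E/\eps)\rceil$ and $\delta=2^{-\ell}$. The method performs $11\ell$ \emph{refinement steps}. A step starts from a flow $x$ and a target $\Delta\ge0$, queries $x$ to obtain a cost vector $g$, and produces a flow $x^+$. The next step starts from $x^+$ with target $15\Delta/16$. The first flow is arbitrary and the first target is $R\|g\|_\infty$. The last flow is recommended. We now describe one step.

\emph{Markers.} Let $\tau_k=2^{-k}R$. A \emph{marker} is a triple $j=(e,\sg,k)$ with $e$ an edge, $\sg=\pm1$ and $1\le k\le\ell$. There are $J=2E\ell$ markers. With each we associate the affine function
\[
y_j(z)=\frac{\sg(z_e-x_e)-\tau_k}{2R}\in[-1,1],\qquad z\in\X .
\]
All markers are \emph{open} at the start of the step.

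\emph{Scans.} To \emph{scan} $z\in\X$ is to query the feasible flows $x+2^{-i}(z-x)$ for $i=1,\dots,\ell$. The scan \emph{closes} every open marker with $y_j(z)>0$. For such a marker, one of the queries moves edge $e$ in direction $\sg$ by an amount in $(\tau_k/2,\tau_k]$. If $\hat c_e$ is the cost seen in that query, we record $\rho_j=\sg(\hat c_e-g_e)$.

\emph{The model.} If $(e,\sg,k)$ is closed, so is $(e,\sg,k')$ for every $k'>k$. For closed markers we may therefore define
\[
\phi_{e\sg k}=\max\Bigl\{0,\max_{k'\ge k}\rho_{e\sg k'}\Bigr\},\qquad \gamma_{e\sg k}=\phi_{e\sg k}-\phi_{e\sg,k+1}\ge0,
\]
with $\phi_{e\sg,\ell+1}=0$. The current model and its level set are
\[
f(z)=\langle g,z-x\rangle+2R\sum_{j\text{ closed}}\gamma_j\,y_j(z)^+,\qquad \Lev=\{z\in\X:f(z)\le-\Delta/2\}.
\]
The set $\Lev$ is compact and convex, and it shrinks as markers close. During the step we \emph{select} points $z^1,z^2,\dots$, each from the level set current at that time.

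\begin{definition}\label{def:bal}
A convex combination $\bar z=\pi_0x+\sum_t\pi_tz^t$ is \emph{balanced} if $\pi_0\le1/2$ and, for every marker $j$,
\[
\pi_0\,y_j(x)+\sum_{t\,:\,j\text{ open when }z^t\text{ was selected}}\pi_t\,y_j(z^t)\le\delta .
\]
\end{definition}

If $\Lev$ ever becomes empty, the step stops at once with $x^+=x$. Otherwise it finds a balanced combination $\bar z$ and sets $x^+=x+(\bar z-x)/4$.

To find $\bar z$, we give each marker a \emph{credit} $S_j$, initially $1$. To \emph{accept} a selected point $z$ with weight $\lambda$ is to add it to the combination and to subtract $\lambda y_j(z)$ from $S_j$ for every open $j$. Put
\[
\kappa=1/\log_2J,\qquad q=1-\kappa,\qquad n=\lceil(128J/\kappa)^{1/3}\rceil .
\]
Since $J\ge48$, we have $q\ge1/2$ and $n\le J$. For a finitely supported distribution $\mu$ on $\X$, a set $U$ of markers, and a vector $s$ positive on $U$, let
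\[
a_j(\mu)=\ex_{z\sim\mu}\,y_j(z)^+,\qquad F_s(\mu,U)=\sum_{j\in U}\Bigl(\frac{a_j(\mu)}{s_j}\Bigr)^q .
\]
Let $\Psi_s$ be the maximum of $F_s(\mu,U)$ over distributions on the current $\Lev$, with $U$ the current set of open markers. The maximum is attained, because the vectors $a(\mu)$ form the convex hull of a compact set.

\begin{algorithm}[Inner loop of \SW]\label{alg:sw}
Repeat the following \emph{phase}.
\begin{enumerate}[label=\arabic*.]
\item Set $s\gets S$ and $\Psi\gets\Psi_s$. If $\Psi\le\delta$, select any $z\in\Lev$, accept it with weight $1/\delta$, and return the weighted average of all accepted points. Otherwise set $\lambda=(n/\Psi)^{1/q}$.
\item Repeat until $n$ points have been accepted in this phase:
\begin{enumerate}[label=(\alph*)]
\item If $\Psi_s\le(1-\kappa/8)\Psi$, end the phase.
\item Take a distribution attaining $\Psi_s$ and select its mean $z$.
\item If $\lambda y_j(z)\le s_j$ for all open $j$, accept $z$ with weight $\lambda$. Otherwise \emph{reject} it.
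\item Scan $z$, whether or not it was accepted.
\end{enumerate}
\item Let $\bar\mu$ be the average of the $n$ distributions whose means were accepted. Call an open marker \emph{ripe} if $a_j(\bar\mu)\ge S_j/(n^2\lambda)$. While ripe markers remain, scan a point of $\X$ that closes as many of them as possible.
\end{enumerate}
\end{algorithm}

We will bound the total number of queries by an explicit number $Q$. With a budget of $T\ge Q$ epochs, each query is repeated $\lfloor T/Q\rfloor$ times and the observations are averaged.

\begin{theorem}\label{thm:sw}
\SW{} makes at most $Q=O(E^{1/3}\log^7(E/\eps))$ queries. For every $T\ge Q$,
\[
\ex\,\gap(\hat x)\le\eps HR+O\Bigl(\frac{\sigma R\,E^{1/6}\log^5(E/\eps)}{\sqrt T}\Bigr).
\]
In particular, in a static environment $\hat x$ is $\eps$-accurate.
\end{theorem}

Together with Theorem~\ref{thm:lower}(i), this gives our main result.

\begin{corollary}
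Let $E$ be large and $\eps\le E^{-2/3}$. Over static networks with at most $E$ edges, the worst-case number of epochs needed to find an $\eps$-accurate flow with probability $1/2$ is
\[
\Omega(E^{1/3}/\log E)\qquad\text{and}\qquad O(E^{1/3}\log^7(E/\eps)).
\]
\end{corollary}

In terms of $T$, the static gap is at most $HR\exp(-c(T/E^{1/3})^{1/7})$ once $T\ge CE^{1/3}\log^7E$, for absolute constants $c,C>0$. Alternatively, one can take $\eps=(ET)^{-\log T}$ and restart each time $T$ doubles. The resulting anytime method has no input besides the network and the demands. It converges faster than any power of $T$ when $\sigma=0$, and at rate $\widetilde O(1/\sqrt T)$ otherwise.

The proof uses only that $\X$ is a compact convex subset of $\{x\ge0:\|x\|_1\le R\}$. The theorem therefore holds for all nonatomic congestion games, and for separable convex minimization over any such set.

\subsection{Proof of Theorem~\ref{thm:sw}}

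\subsubsection{Sketch of proof}
Knowing each cost function at dyadic distances from $x$ is enough to reduce the gap by a constant factor. If infeasible loads could be queried, $O(\ell)$ queries would close all markers, so the whole difficulty lies in feasibility.

The model is too optimistic at a point that passes an open marker. Each marker can mislead us only once, and the error cancels in an average if earlier points stayed far enough on the near side of that marker. The credit records this margin, and $\Psi$ measures the possible overshoot in units of credit.

A rejected point lowers $\Psi$ by a fraction of about $1/n$. After $n$ accepted points and about $n$ further scans, the markers that are still open and have not gained much credit carry only a fraction of about $J/n^3$ of the potential. Taking $n\approx J^{1/3}$ makes every phase productive.

\subsubsection{Proof with technical details}
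We first show that one step makes progress.

\begin{proposition}\label{prop:refine}
Suppose that every observation used in a step is within $\nu$ of the mean cost. Then
\[
\gap(x^+)\le\max\{\Delta/2,\ \gap(x)-\Delta/16\}+6\nu R+2\delta EHR .
\]
\end{proposition}

\begin{proof}
Extend $\bar c_e$ by constants outside $[0,M]$, and put $\varphi_{e\sg}(t)=\sg(\bar c_e(x_e+\sg t)-\bar c_e(x_e))$ for $t\ge0$. This function is nondecreasing, with values in $[0,H]$. Writing $h=z-x$ and taking $\sg$ to be the sign of $h_e$ in each term,
\[
\Phi(z)-\Phi(x)=\langle\bar c(x),h\rangle+\sum_e\int_0^{|h_e|}\varphi_{e\sg}(t)\,dt .
\]
For the analysis, give each marker still open at the end the value $\rho_j=\varphi_{e\sg}(\tau_k)$, and extend $\phi$ and $\gamma$ accordingly. This does not affect the closed markers. Let $f^\circ\ge f$ be the model that includes all markers. By monotonicity,
\[
\varphi_{e\sg}(\tau_k/2)-2\nu\le\phi_{e\sg k}\le\varphi_{e\sg}(\tau_k)+2\nu .
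\]
As a function of $t=\sg h_e$, the sum of the terms $2R\gamma_jy_j^+$ belonging to $(e,\sg)$ has slope $\phi_{e\sg k}$ on $(\tau_k,2\tau_k)$ and slope zero on $(0,\delta R)$. So the slope is at most $\varphi_{e\sg}(t)+2\nu$. It is at least $\varphi_{e\sg}(t/4)-2\nu$ when $t>\delta R$, and at least $\varphi_{e\sg}(t/4)-H$ otherwise. Integrating, and using $\|h\|_1\le2R$, we get
\begin{equation}\label{eq:sandwich}
4\bigl[\Phi(x+h/4)-\Phi(x)\bigr]-6\nu R-\delta EHR\ \le\ f^\circ(z)\ \le\ \Phi(z)-\Phi(x)+6\nu R .
\end{equation}

If $\Lev$ becomes empty, the right inequality at a minimizer of $\Phi$ gives $\gap(x)\le\Delta/2+6\nu R$.

Otherwise let $\bar z$ be balanced. Since $y_j$ is affine,
\[
y_j(\bar z)^+\le\delta+\sum_{t\,:\,j\text{ closed when }z^t\text{ was selected}}\pi_t\,y_j(z^t)^+ .
\]
Multiply by $2R\gamma_j$, sum over $j$, and add $\langle g,\bar z-x\rangle$. Each $z^t$ had model value at most $-\Delta/2$ when it was selected, and $\sum_j\gamma_j\le2EH$. Hence $f^\circ(\bar z)\le-\Delta/4+4\delta EHR$. The left inequality in \eqref{eq:sandwich} finishes the proof.
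\end{proof}

The next lemma will be used to close ripe markers. It shows that averaging a few samples turns a small expected overshoot into an actual one with comparable probability.

\begin{lemma}\label{lem:sample}
Let $Y_1,Y_2,\dots$ be independent copies of a random variable $Y\in[-1,1]$. If $I\ge1$ is an integer and $v\ge\max\{\ex|Y|,2^{-I}\}$, then
\[
\sum_{i=0}^{I-1}\prob(Y_1+\dots+Y_{2^i}>0)\ge\frac{\ex Y^+}{6v}.
\]
\end{lemma}

\begin{proof}
Fix $b=2^i$, and let $p_i$ be the $i$th probability in the sum. For $l\le b$, consider the event that $Y_l>2bv$ while the other $b-1$ variables have absolute values summing to at most $2bv$. These $b$ events are disjoint, and each makes the sum positive. By Markov's inequality, $p_i\ge\frac b2\prob(Y>2bv)$. Splitting $\ex Y^+=\int_0^1\prob(Y>t)\,dt$ into dyadic ranges gives
\[
\ex Y^+\le2v\,\prob(Y>0)+\sum_{i=0}^{I-1}2^{i+1}v\,\prob(Y>2^{i+1}v)\le2vp_0+4v\sum_{i=0}^{I-1}p_i .\qedhere
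\]
\end{proof}

\begin{proposition}\label{prop:track}
Whatever costs are observed, within $O(n\ell^4)$ scans Algorithm~\ref{alg:sw} either finds $\Lev$ empty or returns a balanced combination.
\end{proposition}

\begin{proof}
\emph{Step 1: the output is balanced.} A marker that stays open after the scan of $z$ has $y_j(z)\le0$. So the credit of an open marker never decreases, and $S_j\ge s_j\ge1$. If $j$ is closed by an accepted point, the test in 2(c) keeps $S_j\ge0$, and $S_j$ does not change afterwards. If $\Psi\le\delta$, the point mass at any $z\in\Lev$ shows that $y_j(z)\le\delta^{1/q}S_j\le\delta S_j$ for all open $j$. So the last acceptance also leaves all credits nonnegative. The total weight is at least $1/\delta$, and dividing by it gives Definition~\ref{def:bal} with $\pi_0=0$.

\emph{Step 2: a phase has at most $\lceil n/8\rceil$ rejections.} Within a phase $\Psi_s$ never increases. Suppose that the mean of the maximizer $\mu$ is rejected because of marker $j$, and write $\alpha_i=a_i(\mu)/s_i$ for open $i$. By Jensen's inequality $\alpha_j>1/\lambda$, and the scan closes $j$.

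Let $\mu'$ be any distribution on the level set before the scan, with $\alpha_i'=a_i(\mu')/s_i$. Optimality of $\mu$ implies that $\alpha_i'=0$ whenever $\alpha_i=0$, since $t^q$ has infinite slope at zero. Omitting those indices, it also gives $\sum_i\alpha_i^{q-1}\alpha_i'\le\sum_i\alpha_i^q=\Psi_s$. By concavity, $(\alpha_i')^q\le q\,\alpha_i^{q-1}\alpha_i'+\kappa\,\alpha_i^q$. Therefore
\[
\sum_{i\ne j}(\alpha_i')^q\le q\Psi_s+\kappa(\Psi_s-\alpha_j^q)\le\Psi_s-\kappa\lambda^{-q}=\Psi_s-\kappa\Psi/n .
\]
So each rejection lowers $\Psi_s$ by at least $\kappa\Psi/n$, and test 2(a) ends the phase after at most $\lceil n/8\rceil$ of them.

\emph{Step 3: closing the ripe markers takes $O(n\ell^2)$ scans.} For a marker that is still open, $S_j=s_j-n\lambda\,\ex_{\bar\mu}y_j$. Hence
\[
\ex_{\bar\mu}|y_j|=2a_j(\bar\mu)-\ex_{\bar\mu}y_j\le v_j:=2a_j(\bar\mu)+\frac{S_j}{n\lambda}.
\]
Since $\lambda\le(n/\delta)^2$, we have $v_j\ge2^{-I}$ for $I=\lceil\log_2(n^3/\delta^2)\rceil=O(\ell)$. If $j$ is ripe, then $v_j\le(n+2)a_j(\bar\mu)$.

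Choose $i$ uniformly from $\{0,\dots,I-1\}$, and let $z\in\X$ be the average of $2^i$ independent samples from $\bar\mu$. By Lemma~\ref{lem:sample}, each ripe marker has $y_j(z)>0$ with probability at least $1/(6I(n+2))$. So each scan in item 3 closes at least this fraction of the remaining ripe markers, and $O(nI\log J)=O(n\ell^2)$ scans close them all.

\emph{Step 4: every phase multiplies the potential by at most $1-\kappa/8$.} The next phase starts with $\Psi_S\le\Psi_s$, so this is clear if the phase ends at 2(a). Suppose instead that it runs to completion. Let $U$ be the set of markers open at its start, and let $W$ be the set of those open at its end with $S_j<4s_j$. These are not ripe, so $a_j(\bar\mu)/s_j<4/(n^2\lambda)$ on $W$. Using $\lambda^{-q}=\Psi/n$ and $n^\kappa\le2$,
\[
F_s(\bar\mu,W)\le J\Bigl(\frac4{n^2}\Bigr)^q\frac\Psi n\le\frac{16J}{n^3}\Psi\le\frac\kappa8\Psi .
\]
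Each of the $n$ distributions in $\bar\mu$ was chosen when $\Psi_s>(1-\kappa/8)\Psi$, so $F_s(\bar\mu,U)\ge(1-\kappa/8)\Psi$ by concavity. Hence
\begin{equation}\label{eq:outside}
F_s(\bar\mu,U\setminus W)\ge(1-\kappa/4)\Psi .
\end{equation}
Let $\mu'$ attain $\Psi_S$ at the end of the phase. Every marker in $U\setminus W$ has been closed or has had its credit at least quadrupled, and $4^{-q}\le1/2$. Therefore
\[
\Psi_S\le F_s(\mu',W)+\tfrac12F_s(\mu',U\setminus W)\le\tfrac12F_s(\mu',W)+\tfrac12\Psi .
\]
If $\Psi_S>(1-\kappa/8)\Psi$, it follows that $F_s(\mu',W)>(1-\kappa/4)\Psi$. Together with \eqref{eq:outside}, this gives
\[
F_s\bigl(\tfrac12\bar\mu+\tfrac12\mu',U\bigr)\ge2^{-q}\bigl(F_s(\bar\mu,U\setminus W)+F_s(\mu',W)\bigr)\ge2^\kappa(1-\kappa/4)\Psi>\Psi .
\]
This mixture is supported on the level set from the start of the phase, which contradicts the definition of $\Psi$.

Initially $\Psi\le J$. There are therefore $O(\kappa^{-1}\log(J/\delta))=O(\ell^2)$ phases, each with $O(n\ell^2)$ scans.
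\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sw}]
We have $n=O(E^{1/3}\ell^{2/3})$. There are $11\ell$ steps and $\ell$ queries per scan, so Proposition~\ref{prop:track} gives $Q=O(E^{1/3}\ell^7)$.

Let $\nu$ be the largest error of any averaged observation during the run, and let $\eta=6\nu R+2\delta EHR$. Write $x^r$ and $\Delta_r$ for the flow and the target after $r$ steps. By convexity and nonnegativity of the costs, $\gap(x^0)\le\langle\bar c(x^0),x^0\rangle\le\Delta_0+\nu R$. Proposition~\ref{prop:refine} and induction give $\gap(x^r)\le\Delta_r+(r+1)\eta$. Since $\Delta_0\le HR$ and $(15/16)^{11}<1/2$,
\[
\gap(\hat x)\le25\,\ell\,\delta EHR+72\,\ell\,\nu R\le\eps HR+72\,\ell\,\nu R .
\]
Given the past, each averaged error is sub-Gaussian with variance proxy $\sigma^2/\lfloor T/Q\rfloor$, by Hoeffding's lemma. There are at most $EQ$ such errors, so
\[
\ex\,\nu\le\sigma\sqrt{2\ln(2EQ)/\lfloor T/Q\rfloor}.
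\]
Substituting the bound on $Q$ completes the proof.
\end{proof}

\section{\SL: High accuracy with efficient per-iteration complexity}\label{sec:sl}

Computing $\Psi_s$ involves maximizing a convex function over a polytope, and we do not know how to do this efficiently. With few pairs or short paths, the network structure lets us do the exploration in advance and use linear programming for the rest.

\subsection{Surveying the network}
For $\mathcal S\subset\X$, let $r_{e\sg}=\max_{z\in\mathcal S}(\sg(z_e-x_e))^+$. We call $\mathcal S$ an \emph{$(\alpha,\Xi)$-survey} at $x$ if for every $z\in\X$ there is $\xi\in\mathbb R^E_+$ with $\|\xi\|_1\le\Xi$ and
\[
(\sg(z_e-x_e))^+\le r_{e\sg}(\alpha+\xi_e)\qquad\text{for all }e,\sg .
\]

\begin{lemma}\label{lem:survey}
Given a flow $x$ and an integer $1\le n\le E$, one can compute each of the following in expected polynomial time and without queries:
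\begin{enumerate}[label=\textup{(\alph*)}]
\item a survey of size $O(Nn\log^2E)$ with $\alpha=2N$ and $\Xi=O(NE\log E/n)$;
\item a survey of size $O(Kn\log E)$ with $\alpha=8$ and $\Xi=O(E\log E/n)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:survey}. We use (a) with $n=\lceil(E/N)^{1/3}\rceil$ or (b) with $n=\lceil(E/K^2)^{1/3}\rceil$, according to which term attains the minimum in $\Gamma$. In either case $|\mathcal S|$, $\alpha$ and $\sqrt\Xi$ are all $O(\Gamma\log^2E)$.

\subsection{The \SL{} algorithm}
The outer loop, the markers and the model are as before. Only the inner loop changes.

\begin{algorithm}[Inner loop of \SL]\label{alg:sl}
\leavevmode
\begin{enumerate}[label=\arabic*.]
\item Scan all points of the survey, and let $U$ be the set of markers still open. Put
\[
V(z)=\sum_{(e,\sg,k)\in U}\Bigl(\frac{\sg(z_e-x_e)}{\tau_k}-\alpha\Bigr)^+,\qquad A=\alpha+\lceil\sqrt\Xi\,\rceil .
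\]
\item Select a minimizer $z$ of $V$ on $\Lev$. Accept it if $\sg(z_e-x_e)\le A\tau_k$ for all open markers, and reject it otherwise. Scan $z$. Repeat until $A$ points $z^1,\dots,z^A$ have been accepted.
\item Return $\bar z=\frac12x+\frac1{2A}\sum_{t=1}^Az^t$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:sl}
\SL{} makes at most $Q=O(\Gamma\log^4(E/\eps))$ queries, and for every $T\ge Q$,
\[
\ex\,\gap(\hat x)\le\eps HR+O\Bigl(\sigma R\log(E/\eps)\sqrt{Q\log(EQ)/T}\Bigr).
\]
In a static environment $\hat x$ is always $\eps$-accurate. Each scan requires at most one linear program with $O(NE+E\ell)$ variables and constraints, and an expected polynomial number of further arithmetic operations.
\end{theorem}

When $N$ or $K$ is bounded, this matches Theorem~\ref{thm:lower} up to logarithmic factors.

\subsection{Proof of Theorem~\ref{thm:sl}}
Every marker in $U$ has $\tau_k\ge r_{e\sg}$, so its term in $V$ is at most $\xi_e\,r_{e\sg}/\tau_k$. For each edge only one sign contributes, and the $\tau_k$ are dyadic. Hence $0\le V\le2\Xi$ on $\X$.

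Let $z$ and $z'$ be consecutive selected points. Let $V'$ be obtained from $V$ by deleting the markers that are open after the scan of $z$. These satisfy $\sg(z_e-x_e)/\tau_k\le1<\alpha$, so $V'=V$ near $z$. Thus $z$ is a local, and hence global, minimizer of the convex function $V'$ on the level set from which it was selected. That set contains $z'$, so $V(z')\ge V'(z')\ge V(z)$. If $z'$ is rejected, one of the deleted terms exceeds $\sqrt\Xi$ at $z'$, and then $V(z')\ge V(z)+\sqrt\Xi$. There are therefore at most $1+2\sqrt\Xi$ rejections, and $O(\Gamma\log^2E)$ scans in all.

Now fix a marker $j=(e,\sg,k)$. Among the accepted points selected while $j$ was open, all have $y_j\le0$ except possibly the one that closed $j$, which has $y_j\le A\tau_k/(2R)$. With its weight $1/(2A)$, that point contributes at most $\tau_k/(4R)$. This is cancelled by $\frac12y_j(x)=-\tau_k/(4R)$, so $\bar z$ is balanced. The rest of the proof of Theorem~\ref{thm:sw} applies with the new value of $Q$.

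Finally, $\X$ is described by flow conservation for each pair, and $f$ and $V$ are sums of at most $J$ positive parts of affine functions and, for $f$, a linear term. Minimizing $V$ on $\Lev$ is therefore a linear program of the stated size. \qed

\appendix

\section{Proof of Theorem~\ref{thm:lower}(ii)}\label{app:short}

Keep the switch edges of Section~\ref{sec:lower} and their random costs, capped at $1$, but make these edges vertex-disjoint. For each layer $d$, create an O/D pair of unit demand that chooses one edge of that layer. For $d=1$, allow only the two edges that left the origin. Every layer again carries one unit, and all costs added below are known. So Lemma~\ref{lem:thread} holds with the same proof.

We enforce conservation of flow through costs. Fix $d\ge2$ and number the vertices between layers $d-1$ and $d$ as $v=1,\dots,w$. Let $\mathrm{in}_v$ be the load on the edges of layer $d-1$ that entered $v$, and $\mathrm{out}_v$ the load on the edges of layer $d$ that left $v$. For each $v$, add two pairs of unit demand with two paths each, and let $s_v$ and $s_v'$ be the flows on their first paths. Add edges of cost $\min\{1,(x-1)^+\}$ and lead the paths through them so that their loads are
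\begin{align*}
A_v&:\ \mathrm{out}_v+s_v+(1-s_{v+1})\quad(v<w),\\
B_v&:\ \mathrm{out}_v+s_v'+(1-s_{v-1}')\quad(v>1),\\
C_v&:\ \mathrm{in}_v+s_v+s_v' .
\end{align*}
Thus a path of the pair for layer $d$ visits, in order, $A_v$, $B_v$, a switch edge from $v$ to $v'$, and the edge $C_{v'}$ of the next layer, omitting any that do not exist. We join these edges by zero-cost connectors private to each pair. The subgraph of each pair is then acyclic and has exactly the intended paths, each with at most nine edges. The numbers of edges and paths, and the total demand, are all $\Theta(wD)$.

Routing along $\theta^*$ with $s_v=\sum_{v'<v}\mathrm{out}_{v'}$ and $s'_v=\sum_{v'>v}\mathrm{out}_{v'}$ has potential zero. Put $\eta=1/(4wD)$ and suppose that $\Phi(\hat x)\le\eta^2/2$. Then every $A_v$, $B_v$ and $C_v$ has load at most $1+\eta$. Summing the inequalities for the $A$ and $B$ edges gives $s_v+s_v'\ge1-\mathrm{out}_v-(w-1)\eta$, and the one for $C_v$ then gives $\mathrm{in}_v\le\mathrm{out}_v+w\eta$.

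So \eqref{eq:leak} holds up to an error $w\eta$ per layer. In the event of Lemma~\ref{lem:thread} we get $\sum_d(z_d-u)^+\ge1/4$, and hence $\Phi(\hat x)\ge1/(32D)>\eta^2/2$, a contradiction. In that event, therefore, $\gap(\hat x)>\eta^2/2=\Omega(E^{-2})$. Since $HR=O(E)$, the claim follows. \qed

\section{Proof of Lemma~\ref{lem:survey}}\label{app:survey}

Fix a path decomposition of each $x^i$. The maximizations over paths below are shortest-path computations in acyclic graphs. Each random construction succeeds with probability at least $1/2$. Success can be checked without queries, and we repeat until it occurs.

\subsection*{Part (a)}
We survey one pair $i$ at a time, leaving the others as in $x$. For a path $p$ of this pair, let $Z_e(p)$ indicate $e\in p$ if $x^i_e\le M^i/2$, and $e\notin p$ otherwise. Let $\zeta_e(z^i)$ be the flow-weighted average of $Z_e$ over the paths of $z^i$. Then $\zeta_e(x^i)\le1/2$, and
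\[
z^i_e-x^i_e=\pm M^i\bigl(\zeta_e(z^i)-\zeta_e(x^i)\bigr),
\]
with a sign that does not depend on $z$. Edges with $Z_e\equiv0$ cannot be moved by this pair, and we ignore them.

Start with a list of $E$ paths on which each remaining $Z_e$ takes the value $1$ at least once. Let $w_e$ be the sum of $Z_e$ over the list. Then, $E$ times, append a path maximizing $\sum_eZ_e/w_e$. These maxima do not increase, and they sum to at most $E(1+\ln2E)$. For the final list, $\bar\zeta_e=w_e/(2E)$ therefore satisfies
\begin{equation}\label{eq:fair}
\sum_e\zeta_e(z^i)/\bar\zeta_e\le2E(1+\ln2E)\qquad\text{for every flow }z^i .
\end{equation}

Draw paths from the equal mixture of the list and the decomposition of $x^i$. Then $Z_e=1$ with probability $p_e=(\bar\zeta_e+\zeta_e(x^i))/2\ge1/(4E)$. For each power of two $b\le E$, draw $O(n\log E)$ batches of $b$ paths. Each batch gives a survey point, in which pair $i$ is routed uniformly over the batch.

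Given $e$, take the largest such $b$ that is at most $\max\{1,1/(4np_e)\}$. Then $bp_e\ge1/(8n)$, so a batch contains a path with $Z_e=1$ with probability at least $1/(16n)$. Also $1/b\ge2\zeta_e(x^i)$. Such a batch therefore raises $\zeta_e$ by at least $1/(2b)\ge\min\{1/2,n\bar\zeta_e\}$.

Add $O(\log E)$ survey points that route pair $i$ on a single path drawn from $x^i$. Each of them lowers $\zeta_e$ to zero with probability at least $1/2$. By a union bound, with probability at least $1/2$ both events occur for every edge.

In that case $(\sg(z^i_e-x^i_e))^+\le r_{e\sg}\bigl(2+\zeta_e(z^i)/(n\bar\zeta_e)\bigr)$ for all $z,e,\sg$. Summing over $i$ and using \eqref{eq:fair} proves (a).

\subsection*{Part (b)}
Let $W^i_e=M^i-x^i_e$ if pair $i$ can use $e$, and $W^i_e=0$ otherwise. Each pair keeps a list of paths, of which $w^i_e$ pass through $e$. Initially the list has at most $E$ paths and covers all edges that the pair can use. Put
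\[
m_e=\sum_iW^i_e\min\{1,w^i_e/E\}.
\]
An edge with $m_e=0$ cannot gain load, and we leave such edges out of the sums below.

For $nE$ rounds, every pair appends a path $p$ maximizing $\sum_{e\in p:\,w^i_e<E}W^i_e/m_e$. Let $G$ be the sum of these maxima over the pairs; it does not increase from round to round. A round at most doubles each $m_e$, so it raises $\sum_e\ln m_e$ by at least $G/(2E)$. The total rise is at most $E\ln E$. Hence $G\le2E\ln E/n$ for the final lists. Since $z^i_e-x^i_e\le W^i_ez^i_e/M^i$, every $z\in\X$ satisfies
\begin{equation}\label{eq:up}
z_e-x_e\le m_e(1+\xi'_e),\qquad\text{where }\ \xi'_e=\sum_{i:\,w^i_e<E}\frac{W^i_ez^i_e}{M^im_e}\ \text{ and }\ \sum_e\xi_e'\le G .
\end{equation}

Let $\mathcal A$ contain each edge independently with probability $1/(16Kn)$. It gives two survey points.

In the first, every pair with a listed path meeting $\mathcal A$ takes its flow on paths avoiding $\mathcal A$ and spreads it uniformly over the listed paths meeting $\mathcal A$. No edge of $\mathcal A$ loses load. Condition on $e\in\mathcal A$, and fix $i$ with $W^i_e>0$. By Markov's inequality, the pair moves at least $W^i_e/2$ with probability at least $7/8$. Its list has at most $2nE$ paths, so with probability at least $7/8$ at most $E$ of those avoiding $e$ meet $\mathcal A$. When both events occur, the pair adds at least
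\[
\frac{W^i_e}2\cdot\frac{w^i_e}{w^i_e+E}\ge\frac{W^i_e}4\min\{1,w^i_e/E\}
\]
to edge $e$. By Markov's inequality again, the total gain is at least $m_e/8$ with probability at least $1/2$.

In the second, every pair that has a path avoiding $\mathcal A$ moves entirely onto such a path. No edge of $\mathcal A$ gains load. Given $e\in\mathcal A$, a pair that can avoid $e$ can avoid all of $\mathcal A$ with probability at least $15/16$. So with probability at least $1/2$, the load of $e$ falls by at least half of the largest possible amount.

With $O(Kn\log E)$ independent sets $\mathcal A$, both outcomes occur for every edge with probability at least $1/2$. Together with \eqref{eq:up}, this proves (b) with $\xi=8\xi'$. \qed

\end{document}
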